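# Determining quark matter models from the $f$ and $w_{\rm II}$ modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether quasinormal modes determine the equation of state of a pure quark star in full general relativity. We prove that the $f$ mode and the lowest $w_{\rm II}$ mode of one sufficiently light star fix both the bag constant $B$ and the $s$ quark mass $m_s$. The degeneracy reported for these modes is therefore not exact. We also prove that $f$ modes alone suffice. Those of any two light stars fix $B$ and $m_s$. On the whole branch along which the damping rate rises, those of almost any four stars fix $B$, $m_s$ and the QCD coupling $\alpha_c$. The proofs rest on asymptotic formulas for both modes, including ${\rm Re}\,\omega/{\rm Im}\,\omega\simeq\pi M/R$ for the lowest $w_{\rm II}$ mode.

## I. INTRODUCTION

Gravitational waves from compact stars have now been detected [1], and one aim of future observations is to infer the equation of state (EOS) of dense matter from stellar oscillations [2]. These oscillations are quasinormal modes (QNMs), whose complex frequency $\omega$ encodes an oscillation frequency and a damping rate. The fundamental fluid mode, or $f$ mode, is weakly damped. The spacetime modes are strongly damped, and comprise the $w$ modes and the $w_{\rm II}$ modes [3,4].

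If strange quark matter is self-bound [5], there can be stars made entirely of it. Their QNMs were computed for massless quarks in Refs. [6,7]. Sotani, Kohri and Harada [8] included the $s$ quark mass and fixed $\alpha_c=0.6$. They found numerically that an $f$ mode measured to 20% gives the bag constant to about 15%, whatever the value of $m_s$. They also concluded that the $f$ and lowest $w_{\rm II}$ modes have an essential degeneracy in $B$ and $m_s$. Benhar *et al.* [9] constrained $B$ by combining the $f$ mode with a mass or a radiation radius. Later work showed that the $f$ mode obeys nearly EOS-independent relations [10,11]. Most recently, Zhang *et al.* [12] found that its frequency adds almost nothing to the mass and tidal deformability of one star, although a second star separates their models.

On the inverse problem, Lindblom [13] showed how to recover the EOS from the mass–radius curve. Numerical and WKB inversions of $w$ modes were given in Refs. [14–16]. We know of no proof that finitely many QNMs determine the parameters of quark matter.

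In this paper we give such proofs, without the Cowling approximation and without electromagnetic data.

1. For a light star, the two modes used in Ref. [8] determine $B$, $m_s$ and the radius uniquely and stably. For heavier stars they do so locally, except at isolated central densities, as long as both modes remain simple (Theorem 1).
2. The curve traced by the complex $f$ mode frequency determines any analytic self-bound EOS. A few stars suffice to determine the parameters of the bag model, including $\alpha_c$ (Theorem 2).

Some ingredients are known. The Newtonian parts of Proposition 1 agree with Chandrasekhar's variational formula [17] and the quadrupole formula [18]. Zhang, Wu and Leung [19] explained the high overtones of a fixed star by reflection at its surface, and the same mechanism operates in our limit of small compactness. Andersson, Kojima and Kokkotas [20] found numerically that one polar $w_{\rm II}$ mode survives down to $M/R=0.01$. We prove that such a mode exists for arbitrarily light stars. The dimension count in Theorem 2(c) follows an idea of Sontag [21].

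Section II describes the stellar models and Sec. III the eigenvalue problem. In Sec. IV we derive the two modes and invert them. Section V concludes. We use $c=\hbar=G=1$ and the time dependence $e^{i\omega t}$, and consider polar modes with $l=2$.

## II. QUARK STAR MODELS

The background metric is
$$ds^2=-e^{2\Phi}dt^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2).$$
We write
$$\sigma=m/r,\quad f=1-2\sigma,\quad u=4\pi r^2\rho,\quad p=4\pi r^2P,\quad w=u+p,\quad D=r\,\frac{d}{dr}.$$
With the enthalpy $h=\int_0^P dP/(\rho+P)$, the equilibrium equations are
$$D\sigma=u-\sigma,\qquad D\Phi=-Dh=q\equiv(\sigma+p)/f. \tag{2.1}$$
The surface $r=R$ lies at $h=0$. Outside it $e^{2\Phi}=f$, and the compactness is $C=M/R$.

We call an EOS *admissible* if $\rho(h)$ is real analytic for $h\ge0$, with $d\rho/dh>0$ and surface density $\rho_s=\rho(0)>0$. We write
$$\rho=\rho_s[1+\eta(h)],\qquad \eta(h)=\beta h+O(h^2).$$
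Here $\beta$ is the surface value of $c_s^{-2}=d\rho/dP$.

Let $\|\eta\|$ be the supremum of $|\eta|$ on a fixed complex disc $|h|<h_0$. Our estimates are uniform on the convex set $\mathcal B$ of real $\eta$ with $\|\eta\|\le L$ and $\beta\ge1/L$, for any fixed $L$. A family of EOSs in $\mathcal B$ is *regular* if any two members satisfy
$$\|\delta\eta\|\le{\rm const}\,|\delta\beta|. \tag{2.2}$$
Thus $\rho_s$ and $\beta$ label the members of a regular family.

To describe light stars, put
$$\epsilon=\tfrac{4\pi}{3}\rho_sR^2,\qquad x=r/R,\qquad h=\epsilon\hat h,\qquad \hat\eta(\hat h)=\eta(\epsilon\hat h).$$
Let $\varrho=1+\hat\eta(\hat h(x))$ and $\bar\varrho=3x^{-3}\int_0^x\varrho x^2dx$. Define $\hat P$ by $d\hat P/d\hat h=1+\hat\eta+\epsilon\hat P$ and $\hat P(0)=0$. Then $u=3\epsilon x^2\varrho$, $\sigma=\epsilon x^2\bar\varrho$, $p=3\epsilon^2x^2\hat P$, and
$$\hat h(x)=\int_x^1\frac{\bar\varrho+3\epsilon\hat P}{1-2\epsilon x^2\bar\varrho}\,x\,dx. \tag{2.3}$$

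We may treat $\epsilon$ and $\hat\eta$ as independent small quantities, with $\|\hat\eta\|$ the supremum on $|\hat h|<4$. When both vanish, the right side of (2.3) equals $(1-x^2)/2$ for every $\hat h$. The implicit function theorem, applied to even bounded holomorphic functions on $|x|<2$, gives a solution that is holomorphic in $(\epsilon,\hat\eta)$. For an actual EOS we have $\|\hat\eta\|=O(\epsilon)$, $C=\epsilon+O(\epsilon^2)$, and central enthalpy $h_c=\epsilon/2+O(\epsilon^2)$. A *light* star is a member of this branch with $\epsilon$ below a threshold that depends only on the family of EOSs.

We now turn to the bag model [22] in the form used in Ref. [8], with the renormalization scale set equal to $\mu_s$. Put $a=2\alpha_c/\pi$, $\mu=\mu_d=\mu_s=\mu_u+\mu_e$ and $X=\mu/m_s$. Then
$$4\pi^2(P+B)=(1-a)(\mu_u^4+\mu^4)+\tfrac13\mu_e^4+m_s^4\Pi(X), \tag{2.4}$$
$$\Pi=X(X^2-1)^{3/2}-\tfrac32F-a\left[3F(F+2\ln X)-2(X^2-1)^2\right],$$
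where $F=X\sqrt{X^2-1}-{\rm arcosh}\,X$. The number densities are $n_i=\partial P/\partial\mu_i$, and neutrality requires $2n_u=n_d+n_s+3n_e$.

We work on the domain
$$\Theta:\qquad 0<m_s<2.08\,B^{1/4},\qquad 0<\alpha_c<0.94. \tag{2.5}$$
It contains the range of Ref. [8] except for the edges $m_s=0$ and $\alpha_c=0$. At $m_s=0$ the coupling drops out of the EOS.

**Lemma.** *(a) On $\Theta$ the EOS is admissible and depends analytically on $(B,m_s,\alpha_c)$. Different triples give different EOSs.*

*(b) For $\alpha_c=0.6$, $\beta$ is a function of $m_s/B^{1/4}$ with positive derivative. Hence $(\rho_s,\beta)$ determines $(B,m_s)$, and every compact parameter set gives a regular family.*

*Proof.* (a) Put $t=X^{-2}$, $v=\sqrt{1-t}$ and $\ell=\ln(1+v)$. Using $F'=2\sqrt{X^2-1}$, we find
$$\Pi''/X^2=12v-a\left[12+t(24v-16-12\ell/v)-6F/X^4\right].$$
Since $\ell/v\ge1-v/2$ and $F\ge0$, the bracket is at most $12+t(30v-28)$. This is less than $20v$, because $16-10v-v^2(28-30v)>2$ on $[0,1]$. As $a<0.6$, we get $\Pi''>0$.

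Every $n_i$ therefore increases with $\mu_i$. Neutrality then makes $\mu_u$, $\mu_B=\mu_u+2\mu$ and $n_B$ analytic increasing functions of $\mu>m_s$. At $\mu=m_s$ we have $P+B\le m_s^4/2\pi^2<B$, so the surface lies above the $s$ quark threshold. Admissibility follows from $dP=n_Bd\mu_B$, $d\rho=\mu_Bdn_B$ and $dh=d\ln\mu_B$.

For large $\bar\mu=\mu_B/3$ we have $\mu_e=O(m_s^2/\bar\mu)$, and (2.4) becomes
$$4\pi^2(P+B)=3(1-a)\bar\mu^4-b\,m_s^2\bar\mu^2+m_s^4\left[3a\ln^2\frac{\bar\mu}{m_s}+\frac32\ln\frac{\bar\mu}{m_s}+c(a)\right]+o(1).$$
Here $b=3-(6\ln2-1)a>0$, and $c(a)$ depends on $a$ only.

The EOS fixes $P$ as a function of $h=\ln\bar\mu+{\rm const}$. The coefficients of $e^{4h}$, $e^{2h}$ and $h^2$ thus fix $b^2m_s^4/(1-a)$ and $am_s^4$. Their ratio is the product of the positive decreasing functions $b/a$ and $b/(1-a)$, so it fixes $a$. Then $m_s$ follows, the $e^{4h}$ term fixes the scale of $\bar\mu$, and the constant term gives $B$.

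(b) Now $a=1.2/\pi$. Let $g=n_s/n_d$ and $\dot g=dg/d\ln\mu$. Then
$$(1-a)\dot g=tG,\qquad G=3v+a\left[1+3\ell/v-9v\ell-6t\,{\rm artanh}\,v\right].$$
We use $v\ln2\le\ell\le\ln2$, $(\ell/v)'<0$, and $t\,{\rm artanh}\,v\le v-2v^3/3<0.472$. These give $G>(3-6.24a)v>0$, and
$$\begin{aligned}-\frac{d(tG)}{dv}&=9v^2-3+a\left[2v+(15t-12v^2)\ell-24vt\,{\rm artanh}\,v+9v(1-v)+6t-3t(\ell/v)'\right]\\&\ge9v^2-3+a\left(6+21v-47.4v^2-10v^3+16v^4\right)\\&\ge-0.71+v\left(8-14.06v+7.17v^2\right).\end{aligned}$$
The last step uses $v^3\ge1.8v^2-0.81v$. The final quadratic exceeds $1.1$ everywhere and exceeds $1.8$ for $v\le0.65$. Hence $\dot g$ is positive and decreasing for $v\ge0.4$.

The surface lies in this range. Indeed $g$ increases to $1$, and the $s$ quark pressure is at most $n_s(\mu-m_s)$. At $v=0.4$ this gives
$$P+B\le\frac{(1-a)\left[2+4(1-\sqrt t)\right]}{4\pi^2t^2}\,m_s^4<0.052\,m_s^4<B.$$

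Finally, let $k=\mu_u/\mu$. Neutrality reads $E(k)\equiv2k^3-(1-k)^3/(1-a)=1+g$, so $0.79<k<1$ and $k$ increases with $\mu$. Also $n_B\propto\mu^3Q(k)$ with $Q=k^3-(1-k)^3/[3(1-a)]$. Therefore
$$c_s^{-2}-3=\frac{d\ln n_B}{d\ln\mu_B}-3=\frac{(2+k)Q'/Q-3}{1+(2+k)E'/\dot g}.$$
The numerator is positive and decreases with $k$, since $Q'/Q\ge3/k$ and $Q''/Q'\le2/k$. The denominator increases with $\mu$, since $E''>0$. So $c_s^{-2}$ has a negative derivative with respect to $X$. The surface value of $X$ has a positive derivative with respect to $B/m_s^4$, and it determines $\eta$ and $\rho_s/B$ analytically. ∎

A second example is the model $P=a_4\bar\mu^4-a_2\bar\mu^2-B$ [23], where $a_2$ contains the $s$ quark mass and the pairing gap. There $\eta$ is affine in $\beta$, so compact ranges of $1<\beta<5$ give regular families, and
$$B=\rho_s(5-\beta)/8. \tag{2.6}$$

## III. DETERMINATION OF THE QNM

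We use the variables $H_0,H_1,K,W,V$ of Detweiler and Lindblom [24] for barotropic perturbations, in units $R=1$. Put
$$z=\omega R,\qquad s=\omega r,\qquad \nu=2+3\sigma+p,\qquad A=K-fH_1.$$
The perturbation equations are
$$\begin{aligned}
DH_1&=-\left[3+(2\sigma+p-u)/f\right]H_1+\left(H_0+K-4wV/x^2\right)/f,\\
DK&=H_0+3H_1-(3-q)K-2wW/(x^2\sqrt f),\\
DW&=-3W+\left[x^2(\chi/c_s^2+H_0/2+K)-6V\right]/\sqrt f,\\
DV&=2(q-1)V-W/\sqrt f+x^2H_1,
\end{aligned} \tag{3.1}$$
together with
$$\begin{aligned}
\nu H_0&=2w\chi+(3q-s^2e^{-2\Phi})A+(2-q\nu)K,\\
\chi&=z^2e^{-2\Phi}V+q\sqrt f\,W/x^2+H_0/2.
\end{aligned} \tag{3.2}$$
The Lagrangian pressure perturbation is $-(\rho+P)x^2\chi$. The equation for $V$ replaces the usual equation for the pressure. It states that the perturbation of $e^hu_i$, with $u_i$ the fluid velocity, is a gradient, as Euler's equation requires for $\omega\ne0$.

Equations (3.2) can always be solved for $H_0$, because $\nu-w=2+3\sigma-u\ge2$. The exponents at the center are $0,0,-5,-5$. There are two regular solutions, and their Frobenius series depend analytically on all parameters. At the surface $\chi=0$, and $H_1$ and $K$ are continuous.

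Outside the star, $Z=x^3A/\nu$ obeys the Zerilli equation [25]. Its logarithmic derivative $y=fDZ/Z$ is related to $T=K/A$ by
$$y=\nu T-6(1+\sigma+\sigma^2)/\nu, \tag{3.3}$$
and satisfies
$$fDy=fy-y^2-s^2+f\,(24+24\sigma+36\sigma^2+18\sigma^3)/\nu^2. \tag{3.4}$$

Put $\lambda=-is$ and $\kappa=-iM\omega$, so that $\sigma=\kappa/\lambda$. The outgoing solution is the one that decays as $\lambda\to-\infty$, continued through ${\rm Im}\,\lambda<0$. By the standard theory of irregular singular points [26], it is holomorphic in $\kappa$ near $0$ at fixed $\lambda\ne0$, and its expansion at infinity is uniform in $\kappa$. For $\kappa=0$ it is
$$Z_0(\lambda)=e^\lambda(1-3/\lambda+3/\lambda^2).$$

A QNM is a frequency at which the interior and outgoing values of $(A,K)$ are proportional at $x=1$. The corresponding determinant is analytic in $\omega$ for ${\rm Re}\,\omega>0$, in $h_c$, and in the EOS parameters. Its simple zeros therefore move analytically.

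## IV. RESULTS

### A. $f$ mode

**Proposition 1.** *A light star has a simple QNM $\omega_f$ with*
$$({\rm Re}\,\omega_f)^2=\frac{16\pi}{15}\rho_s\left[1+\frac{8+10\beta}{35}\,\epsilon+O(\epsilon^2)\right], \tag{4.1}$$
$${\rm Im}\,\omega_f=\frac{2}{25}\,\epsilon R^3({\rm Re}\,\omega_f)^4\,[1+O(\epsilon)]. \tag{4.2}$$
*For a variation $\delta\eta$ at fixed $\rho_s$ and $R$, put $\vartheta(x)=\delta\eta\big(\epsilon(1-x^2)/2\big)$. Then*
$$\delta\ln({\rm Re}\,\omega_f)^2=\frac{15}{2}\int_0^1x^2(1-x^2)\vartheta\,dx+O(\epsilon\|\delta\hat\eta\|), \tag{4.3}$$
$$\delta\ln\frac{{\rm Im}\,\omega_f}{({\rm Re}\,\omega_f)^4}=5\int_0^1x^4\vartheta\,dx+O(\epsilon\|\delta\hat\eta\|). \tag{4.4}$$
*All terms extend holomorphically, with the same bounds, to a sector around the positive $\epsilon$ axis. The estimates may thus be differentiated with $\epsilon\,\partial_\epsilon$.*

*Proof.* Put $z^2=\epsilon\Omega^2$, with $\Omega$ near $\sqrt{4/5}$ and $\epsilon$ small in a narrow sector. Define
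$$K_e=\tfrac35(K+H_1),\qquad K_i=\tfrac15(2K-3H_1),\qquad \tau=K_e/K_i.$$

*Exterior.* The flat outgoing solution has
$$y_0=-2+\frac{s^2(3+2s^2-is^3)}{9+3s^2+s^4}.$$
Fix a small $s_1>0$, and integrate (3.4) inward along the ray from $|s|=s_1$ to $s=z$. If $\tilde y$ solves (3.4) up to a residual $\mathcal R$, then $d=y-\tilde y$ obeys
$$fDd=(f-y-\tilde y)d-\mathcal R.$$
While $y$ and $\tilde y$ are near $-2$, the real part of $(f-y-\tilde y)/f$ exceeds $9/2$. Hence
$$|d(s)|\le\left|\frac{s}{s_1}\right|^{9/2}|d|_{|s|=s_1}+{\rm const}\int_{|s|}^{s_1}\left|\frac{s}{s'}\right|^{9/2}|\mathcal R|\,\frac{d|s'|}{|s'|}.$$
The choice $\tilde y=y_0$ has $\mathcal R=O(\sigma)$. It gives $y=y_0+O(\sigma)$, which keeps $y$ near $-2$ all the way in. The choice $\tilde y=-2+s^2/3+10\sigma/3$ has $\mathcal R=O(|\sigma|^2+|s|^4)$, and gives $y$ at the surface with error $O(\epsilon^2)$.

Let $y^*$ be the incoming solution, which is the Schwarz reflection of $y$ in real $\omega$ and $M$. The difference $y-y^*$ obeys the above linear equation with $\mathcal R=0$. Its ratio to $y_0-y_0^*$ is $1+O(\kappa)$ at $|s|=s_1$ and has logarithmic derivative $O(\sigma)$. So $y-y^*=-\frac{2i}{9}z^5[1+O(\epsilon)]$ at the surface. By (3.3),
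$$\tau_{\rm out}=\tau_+-\tfrac{2i}{15}z^5\tau_-,\qquad \tau_+=\tfrac15(2z^2-4C)+O(\epsilon^2),\qquad \tau_-=1+O(\epsilon), \tag{4.5}$$
where $\tau_\pm$ are holomorphic, and real for real arguments.

*Interior.* In this proof only, rescale $\epsilon V\to V$ and $\epsilon W\to W$. The system is then holomorphic in $(\Omega,\epsilon,\hat\eta)$. At $\epsilon=0$ it reads $H_0=K$ and
$$DK_e=\tfrac{18}{5}\varrho\,DV,\qquad D(x^5K_i)=\tfrac{12}{5}\varrho\,D(x^5V),\qquad DV=-2V-W,$$
$$DW=-3W-6V+x^2\chi\,\hat\eta'/\varrho,\qquad \chi=\Omega^2V+\bar\varrho W+K/2.$$
Normalize $V(0)=1$ and impose $\chi(1)=0$.

For $\hat\eta=0$ all the variables are constant, so $\chi\equiv0$. In general, then, $\chi\hat\eta'=O(\|\hat\eta\|^2)$. Up to terms of this order,
$$V=1,\qquad W=-2,\qquad K_i(1)=\tfrac{12}{5}J,\qquad J=5\int_0^1\varrho x^4dx.$$
The surface condition now gives
$$\tau_{\rm in}=\frac{5}{6J}(\Omega_N^2-\Omega^2)+O(\|\hat\eta\|^2),\qquad \Omega_N^2=6\int_0^1\varrho\,x^2(1-x^2)\,dx. \tag{4.6}$$

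*Matching.* In (4.5) write $z^5=t\,\Omega^5$, and regard $t=\epsilon^{5/2}$ as an independent small variable. By Rouché's theorem, $\tau_{\rm in}=\tau_{\rm out}$ has one simple root $\Omega(\epsilon,\hat\eta,t)$ near $\sqrt{4/5}$. It is holomorphic, and it differs by $O(\epsilon)$ from its value at $\epsilon=0$, uniformly on a fixed ball in $(\hat\eta,t)$.

For real $\epsilon$ and $\hat\eta$, the root is real when $t$ is imaginary. For real $t$, its even and odd parts in $t$ are therefore ${\rm Re}\,\Omega$ and $i\,{\rm Im}\,\Omega$. These parts supply the holomorphic extensions. At $\epsilon=0$ and $t\to0$, Eq. (4.6) gives
$$({\rm Re}\,\Omega)^2=\Omega_N^2,\qquad {\rm Im}\,\Omega/t=\tfrac{2}{25}J\,\Omega_N^4,$$
up to $O(\|\hat\eta\|^2)$. By Cauchy's estimate, the $\hat\eta$ derivatives at a point with $\|\hat\eta\|=O(\epsilon)$ differ by $O(\epsilon)$ from those at the origin. This proves (4.2)–(4.4), and gives the term $2\beta\epsilon/7$ in (4.1).

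It remains to find the term of order $\epsilon$ at $\hat\eta=0$. Here $q=\epsilon x^2[1+\epsilon(3+x^2)/2]$ and $\hat P=(1-x^2)/2$ to the required order. The zeroth-order mode has $K=-H_1=12/5$. Put $V=1+\epsilon V_2x^2$ and $W=-2+\epsilon W_2x^2$. Equations (3.1) and (3.2) give
$$H_0-K=-\tfrac{18}{25}\epsilon x^2,\qquad 4V_2+W_2=\tfrac85,\qquad 6V_2+5W_2=-\tfrac{12}{5},$$
$$(D+5)K_i=12+\epsilon\left(6+\tfrac{2328}{125}x^2\right).$$
Thus $V_2=\frac{26}{35}$, $W_2=-\frac{48}{35}$ and $K_i(1)=\frac{12}{5}+\frac{3378}{875}\epsilon$. Equation (4.5) gives $K_e(1)=-\frac{144}{125}\epsilon$. The surface condition
$$(1+2\epsilon)\Omega^2V+(1+\epsilon)W+H_0/2=0$$
then yields $\Omega^2=\frac45+\frac{32}{175}\epsilon$. ∎

As a check, we evaluate (4.1) by hand for models A1 and B1 of Ref. [7]. They have $\beta=3$, $B=28.9$ and $56.0\ {\rm MeV\,fm^{-3}}$, and $R=3.765$ and $3.733$ km. We obtain ${\rm Re}\,\omega_f=6.822$ and $9.539\ {\rm ms^{-1}}$. The published values are $6.822$ and $9.540$.

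### B. The lowest $w_{\rm II}$ mode

Let $\zeta_*$ be the large root of $\zeta e^{-\zeta}=\sqrt{3\epsilon}/2$. It grows like $\frac12\ln(1/\epsilon)$.

**Proposition 2.** *For each fixed integer $j\ge0$, a sufficiently light star has a simple QNM with*
$$R\omega_j=\pi j+i\zeta_*+O(1/\zeta_*). \tag{4.7}$$
*The mode $j=0$ lies off the imaginary axis, with*
$${\rm Re}\,\omega_0=\pi\frac MR\,{\rm Im}\,\omega_0\,[1+O(1/\zeta_*)]. \tag{4.8}$$
*Under an infinitesimal change of the star,*
$$\delta(R\omega_j)=O\big(|\delta\ln\epsilon|+\epsilon\|\delta\eta\|\big). \tag{4.9}$$

We write $\omega_{\rm II}=\omega_0$. It is the one mode of this sequence that stays near the imaginary axis, which is how the lowest $w_{\rm II}$ mode appears in Refs. [7,8,20]. Theorem 1 holds with any fixed $j$, so it does not depend on this identification.

*Proof.* Put $\zeta=-iz$, so that $\lambda=\zeta x$. Take ${\rm Re}\,\zeta$ large and ${\rm Im}\,\zeta$ bounded. We seek zeros of $\mathcal D=T_{\rm in}-T_{\rm out}$ at $x=1$. Below, $N$ denotes a fixed exponent that may change from line to line.

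*Step 1: flat space.* At $\epsilon=0$ the system splits. The function $Z=x^3A/2$ obeys $d^2Z/d\lambda^2=(1+6/\lambda^2)Z$. The function $x^3\chi$ obeys the same equation with $1$ replaced by $\beta$. The regular solution for $Z$ is $Z_r=Z_0(\lambda)-Z_0(-\lambda)$.

The surface condition forces $\chi\equiv0$, and then
$$\frac{V}{x^2}=\frac A4-\frac{K}{2s^2},\qquad \frac{W}{x^2}=\frac K2-\frac{3A}{4}+\frac{3(K-A)}{2s^2}. \tag{4.10}$$
Since $T=(3+y)/2$ and the Wronskian of $Z_0$ and $Z_r$ is $2$,
$$\mathcal D|_{\epsilon=0}=\frac{\zeta}{Z_r(\zeta)Z_0(\zeta)}=\zeta e^{-2\zeta}[1+O(1/\zeta)]. \tag{4.11}$$

*Step 2: control of the expansion in $\epsilon$.* Use $(H_1,K,\zeta^2V,\zeta^2W)$ as unknowns and $\lambda$ as the variable. The coefficient matrix differs from its flat value by $O\big(\epsilon(1+|\lambda|)^N\big)$. The Frobenius series therefore give regular solutions at $|\lambda|=1$ that differ by $O(\epsilon)$ from the flat ones.

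Beyond that point, follow the exterior product of the two regular solutions. By Step 1, the flat propagator of two-forms from $\lambda'$ to $\lambda$ is bounded by
$$|\zeta|^N\exp{\rm Re}\big[(1+\sqrt\beta)(\lambda-\lambda')\big].$$
The flat component $A\wedge\chi\propto Z_r(\zeta)Z_r(\sqrt\beta\,\zeta)$ attains this exponential growth. Gronwall's inequality then shows that $T_{\rm in}=(K\wedge\chi)/(A\wedge\chi)$ is holomorphic and $O(\zeta^N)$ for $|\epsilon|\le|\zeta|^{-N}$. This also holds for $\eta$ in a small complex neighborhood of $\mathcal B$.

The same argument applies to the outgoing solution, started at $\lambda=1$, where it is holomorphic in $\kappa=C\zeta$. By Cauchy's estimates, the Taylor remainders of $\mathcal D$ in $\epsilon$, and their derivatives in $\eta$, have coefficients $O(\zeta^N)$.

*Step 3: first order.* Insert (4.10) into the matter terms of (3.1) and (3.2). To first order in $u$, $\sigma$ and $\Phi$,
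$$DA=\Big(2+7\sigma-\frac{5u}{s^2}\Big)K-\Big(6+6\sigma-\frac{3u}{2}-\frac{3u}{s^2}\Big)A,$$
$$DK=\Big(1+\frac{9\sigma}{2}-u-\frac{3u}{s^2}\Big)K-\Big[\frac{s^2}{2}\Big(1-2\Phi-\frac{3\sigma}{2}\Big)+3+\frac{9\sigma}{2}-\frac{3u}{2}-\frac{3u}{s^2}\Big]A.$$
Let $Z$ and $y$ now denote the flat solution, which is $Z_r$ inside and $Z_0$ outside. Write
$$T=\tfrac12(3+y)-\left(\tfrac12\Phi+\tfrac54\sigma\right)y-3\sigma+\tilde T.$$
Using $Dy=y-y^2+6+\lambda^2$, $D\Phi=\sigma$ and $D\sigma=u-\sigma$, we obtain
$$\frac{d}{dx}\frac{Z^2\tilde T}{x}=\frac{Z^2S}{x^2},\qquad S=(\Phi-\sigma)\Big(3+\frac{y^2-\lambda^2}{2}\Big)+\frac u4\Big(3-\frac{5y^2+18y+21}{\lambda^2}\Big). \tag{4.12}$$
Regularity at the center and polynomial growth at $\lambda\to-\infty$ exclude the homogeneous solutions. Outside, $u=0$ and $\Phi=-\sigma$, which gives
$$Z_0(\zeta)^2\,\tilde T_{\rm out}=-C\zeta^2\int_{-\infty}^{\zeta}e^{2\lambda}\Big(\frac{12}{\lambda^3}-\frac{66}{\lambda^4}+\frac{153}{\lambda^5}-\frac{180}{\lambda^6}+\frac{90}{\lambda^7}\Big)d\lambda. \tag{4.13}$$
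The path passes below the origin.

For large $\lambda$ we have $y=\lambda+3/\lambda+O(\lambda^{-2})$, so $S\simeq6(\Phi-\sigma)-u/2$ with corrections smaller by $1/\lambda$. Both integrals are dominated by their endpoint, and each gives $\tilde T\simeq S/2\zeta$ there. Since $\Phi$ and $\sigma$ are continuous, the first-order part of $\mathcal D$ is a linear functional of the density profile, of the form
$$\mathcal G[u]=-\frac{u(1)}{4\zeta}+O\big(\|u/x^2\|_{C^1}\,\zeta^{-2}\big). \tag{4.14}$$

*Step 4: dependence on the EOS.* Compare two EOSs at the same $\epsilon$ and $\zeta$, with $\chi(1)=0$ and $A(1)=1$. The backgrounds first differ at second order, by
$$\delta u=\tfrac32\epsilon^2\delta\beta\,x^2(1-x^2)$$
and the corresponding $\delta\sigma$ and $\delta\Phi$. The zeroth-order solutions coincide, and so do the first-order metric perturbations.

The first-order fluid variables do differ, because the sound speed enters the equation for $W$. Their differences satisfy $D\,\delta V=-2\delta V-\delta W$ and $\delta\chi=z^2\delta V$, so $\delta V(1)=0$. They source the second-order metric equations through $w/x^2\simeq3\epsilon$. Direct substitution shows that these sources are balanced by
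$$\delta H_1=0,\qquad \delta K=\delta H_0=6\epsilon\,\delta V,$$
which vanishes at the surface. Sound waves therefore do not change $\mathcal D$ at second order. What remains is $\mathcal G[\delta u]$, and $\delta u(1)=0$. Collecting the four steps,
$$\mathcal D=\zeta e^{-2\zeta}[1+O(1/\zeta)]-\frac{3\epsilon}{4\zeta}\left[1+O(1/\zeta)+O(\epsilon\zeta^N)\right],$$
$$\delta_\eta\mathcal D=O\big(\epsilon^2\zeta^{-2}+\epsilon^3\zeta^N\big)\|\delta\eta\|. \tag{4.15}$$

*Step 5: the roots.* For bounded $\zeta-\zeta_*$,
$$\frac{4\zeta_*}{3\epsilon}\,\mathcal D=e^{-2(\zeta-\zeta_*)}-1+O(1/\zeta_*). \tag{4.16}$$
Rouché's theorem gives simple zeros at $\zeta_*-i\pi j+O(1/\zeta_*)$, which is (4.7). At these zeros $|\partial_\zeta\mathcal D|$ is comparable to $\epsilon/\zeta_*$, and $\epsilon\,\partial_\epsilon\mathcal D=O(\epsilon/\zeta_*)$. Together with (4.15), this proves (4.9).

For $j=0$ we must still locate the root relative to the real $\zeta$ axis. On that axis $T_{\rm in}$ is real. The integrand in (4.13) has residue $24-88+102-48+8=-2$ at the origin. Applying (4.13) at the radius where $\lambda=1$ gives
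$${\rm Im}\,T_{\rm out}=2\pi\kappa/Z_0(1)^2+O(\kappa^2).$$
Along the real axis the Zerilli equation is real, so for its exact solution $|Z|^2\,{\rm Im}\,y/\lambda$ is constant. By Step 2, the ratio $Z/Z_0$ changes by a factor $1+O(\epsilon\zeta^N)$ between $\lambda=1$ and $\lambda=\zeta$. Hence
$${\rm Im}\,\mathcal D=-2\pi C\zeta^2e^{-2\zeta}[1+O(1/\zeta)].$$
Let $\zeta_r$ be the real zero of ${\rm Re}\,\mathcal D$ near $\zeta_*$. Linearizing (4.16) about it puts the root at $\zeta_r-i\pi C\zeta_*[1+O(1/\zeta_*)]$. Since $z=i\zeta$, this is (4.8). ∎

Equations (4.7) and (4.8) give ${\rm Im}\,\omega_{\rm II}\simeq\zeta_*/R$ and ${\rm Re}\,\omega_{\rm II}\simeq\frac{4\pi^2}{3}\rho_sR\,\zeta_*$. This accounts for the strong dependence of the frequency on $B$ seen in Ref. [7].

### C. Determination of the model parameters

**Theorem 1.** *For any regular family there is an $\epsilon_0>0$ such that any two light stars with $\epsilon\le\epsilon_0$ satisfy*
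$$|\delta\ln\rho_s|+|\delta\ln R|+\epsilon_{\min}|\delta\beta|\le{\rm const}\,\big(|\delta\ln{\rm Re}\,\omega_f|+|\delta\ln{\rm Im}\,\omega_f|+|\delta\ln{\rm Im}\,\omega_{\rm II}|\big). \tag{4.17}$$
*Here $\delta$ is the finite difference between the two stars, and $\epsilon_{\min}$ is the smaller of their values of $\epsilon$.*

*In particular, in the bag model with $\alpha_c=0.6$ and any compact parameter range in $\Theta$, these three numbers determine $B$, $m_s$ and $R$ uniquely among light stars. Along each stellar sequence, for as long as both modes remain simple with ${\rm Re}\,\omega>0$, they determine $(B,m_s,h_c)$ locally except at isolated values of $h_c$.*

*Proof.* Join the two stars by a straight path in $(\ln\rho_s,\ln R,\eta)$. Along it $\eta$ stays in $\mathcal B$, and $\epsilon$ stays between its end values. Put
$$Y_1=\ln({\rm Re}\,\omega_f)^2,\qquad Y_2=\ln\frac{{\rm Im}\,\omega_f}{({\rm Re}\,\omega_f)^4},\qquad Y_3=\ln{\rm Im}\,\omega_{\rm II}.$$
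By (2.2), $\vartheta=\frac12\epsilon\,\delta\beta\,[1-x^2+O(\epsilon)]$. Integrating Propositions 1 and 2 along the path gives
$$\begin{aligned}
\delta Y_1&=\delta\ln\rho_s+\tfrac27\bar\epsilon\,\delta\beta+\mathcal E_1,\\
\delta Y_2&=\delta\ln\rho_s+5\,\delta\ln R+\tfrac17\bar\epsilon\,\delta\beta+\mathcal E_2,\\
\delta Y_3&=-\delta\ln R+\mathcal E_3,
\end{aligned} \tag{4.18}$$
where $\bar\epsilon\ge\epsilon_{\min}$ is the mean of $\epsilon$ along the path. The errors obey
$$|\mathcal E_i|\le\frac{{\rm const}}{\ln(1/\epsilon_0)}\big(|\delta\ln\rho_s|+|\delta\ln R|+\bar\epsilon|\delta\beta|\big).$$
The leading matrix in (4.18) has determinant $-1/7$. For small $\epsilon_0$ the errors can be absorbed, and (4.17) follows. The Lemma converts $(\rho_s,\beta)$ into $(B,m_s)$.

The same calculation shows that the Jacobian $\partial(Y_1,Y_2,Y_3)/\partial(B,m_s,h_c)$ is nonzero for light stars. It is analytic in $h_c$, so its zeros are isolated. ∎

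Equation (4.18) also explains the near degeneracy seen in Ref. [8]. To leading order, $\omega_f$ is unchanged along the direction
$$\delta\ln\rho_s=-\tfrac27\epsilon\,\delta\beta,\qquad \delta\ln R=\tfrac1{35}\epsilon\,\delta\beta.$$
One $f$ mode therefore cannot separate $B$ from $m_s$. The $w_{\rm II}$ mode separates them by detecting this small change of radius.

We next dispense with the $w_{\rm II}$ mode. Call the *rising branch* of an EOS the initial interval of $h_c$ on which $\omega_f$ remains simple, with ${\rm Re}\,\omega_f>0$ and $d\,{\rm Im}\,\omega_f/dh_c>0$. It contains the light stars by Proposition 1. In published computations for quark stars, the damping rate rises until near the maximum mass [11]. On this branch ${\rm Re}\,\omega_f=\Psi(\gamma)$ is an analytic function of $\gamma={\rm Im}\,\omega_f$, defined on an interval $0<\gamma<\gamma_{\max}$. All stars in the next theorem are taken from rising branches.

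**Theorem 2.** *(a) In a regular family, the $f$ modes of any two sufficiently light stars of different radii determine their common EOS.*

*(b) If two admissible EOSs are different, their functions $\Psi$ agree only at isolated points.*

*(c) Fix any $\theta_0=(B,m_s,\alpha_c)\in\Theta$. For Lebesgue-almost every choice of four stars with this EOS, no other point of $\Theta$ reproduces their four complex $f$ mode frequencies. If $\alpha_c$ is known, three stars suffice.*

*Proof.* Define the observable $\xi=(10\,{\rm Im}\,\omega_f/{\rm Re}\,\omega_f)^{2/5}$. By Proposition 1, $\xi=\frac45\epsilon[1+O(\epsilon)]$, and this relation is invertible in a sector. Equation (4.1) becomes
$$({\rm Re}\,\omega_f)^2=\frac{16\pi}{15}\rho_s\left[1+\frac{4+5\beta}{14}\,\xi+O(\xi^2)\right]. \tag{4.19}$$
If $\eta$ is varied at fixed $\xi$ and $\rho_s$, then $\delta\ln\epsilon=O(\|\delta\hat\eta\|)$. This changes $Y_1$ only by $O(\epsilon\|\delta\hat\eta\|)$. So (4.3) also holds at fixed $\xi$.

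(a) Integrate (4.3) along the segment between two EOSs of the family. At equal $\xi$,
$$\delta Y_1=\delta\ln\rho_s+\tfrac5{14}\,\delta\beta\,[\xi+O(\xi^2)].$$
By Cauchy's estimate, its derivative in $\xi$ is $\frac5{14}\delta\beta\,[1+O(\xi)]$. If $\delta Y_1$ vanishes at two small values of $\xi$, Rolle's theorem gives $\delta\beta=0$. Then $\delta\rho_s=0$ as well.

(b) Suppose the points of agreement accumulate inside the common interval. Then the two functions $\Psi$ coincide on that interval, which includes the light stars. The limit $\xi\to0$ gives $\delta\rho_s=0$.

If the EOSs differ, then $\delta\eta=c_jh^j+O(h^{j+1})$ for some $j\ge1$ and $c_j\ne0$. Equation (4.3) gives
$$\delta Y_1=\frac{15}{2}\,c_j\Big(\frac{5\xi}{8}\Big)^j\int_0^1x^2(1-x^2)^{j+1}dx+O(\xi^{j+1}).$$
The integral is positive, so $\delta Y_1\ne0$ for small $\xi$. This is a contradiction.

(c) Proposition 1 is locally uniform in $\theta$. Together with the implicit function theorem, it shows that $\Psi_\theta(\gamma)$ is jointly analytic on an open set of pairs $(\theta,\gamma)$. Consider
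$$\mathcal S=\left\{(\theta,\gamma_1,\dots,\gamma_4):\ \theta\ne\theta_0,\ \ \Psi_\theta(\gamma_i)=\Psi_{\theta_0}(\gamma_i)\ \text{for all }i\right\}.$$
This is a real analytic subset of an open set, and hence a countable union of analytic manifolds.

By (b) and the Lemma, the fiber of $\mathcal S$ over each $\theta$ is countable. Each manifold therefore has dimension at most three, since otherwise the rank theorem would put a curve in some fiber. The projection of $\mathcal S$ to the space of $(\gamma_1,\dots,\gamma_4)$ thus has measure zero. If $\alpha_c$ is known, both dimensions drop by one. ∎

Equation (4.19) gives an explicit procedure. Plot $({\rm Re}\,\omega_f)^2$ against $\xi$ for two light stars, and let $I_0+I_1\xi$ be the line through the two points. Its intercept gives $\rho_s$ and its slope gives $\beta$. In the model of Ref. [23], Eq. (2.6) then yields
$$B=\frac{3}{128\pi}\,(29I_0-14I_1)\,[1+O(\xi)], \tag{4.20}$$
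whatever the $s$ quark mass, the pairing gap and $a_4$.

## V. CONCLUSION

We have shown in full general relativity that the $f$ and lowest $w_{\rm II}$ modes of one light quark star determine the $s$ quark mass as well as the bag constant. The degeneracy between them is approximate, and it is lifted at first order in the compactness. The $f$ modes alone are also sufficient. Two light stars determine $B$ and $m_s$, and almost any four stars on the rising branch determine $B$, $m_s$ and $\alpha_c$. The whole $f$ mode curve determines any analytic self-bound EOS.

These results have limits. We have not computed the thresholds that define a light star, and the errors in Proposition 2 decrease only logarithmically. For a given star of moderate compactness, we therefore have only the local and generic statements of the two theorems. Uniqueness also does not make the measurement easy. By (4.17), resolving a difference $\delta\beta$ calls for a relative accuracy of order $\epsilon\,\delta\beta$, and the $w_{\rm II}$ mode is too strongly damped for present interferometers. Finally, we have assumed bare, nonrotating stars and barotropic perturbations. Within these assumptions, the $f$ modes of several stars offer the more practical route to the parameters of quark matter.

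## References

[1] B. P. Abbott *et al.*, Phys. Rev. Lett. **119**, 161101 (2017).

[2] N. Andersson and K. D. Kokkotas, Mon. Not. R. Astron. Soc. **299**, 1059 (1998).

[3] K. D. Kokkotas and B. G. Schmidt, Living Rev. Relativ. **2**, 2 (1999).

[4] M. Leins, H.-P. Nollert, and M. H. Soffel, Phys. Rev. D **48**, 3467 (1993).

[5] E. Witten, Phys. Rev. D **30**, 272 (1984).

[6] Y. Kojima and K. Sakata, Prog. Theor. Phys. **108**, 801 (2002).

[7] H. Sotani and T. Harada, Phys. Rev. D **68**, 024019 (2003).

[8] H. Sotani, K. Kohri, and T. Harada, Phys. Rev. D **69**, 084008 (2004), arXiv:gr-qc/0310079.

[9] O. Benhar, V. Ferrari, L. Gualtieri, and S. Marassi, arXiv:astro-ph/0603464.

[10] H. K. Lau, P. T. Leung, and L. M. Lin, Astrophys. J. **714**, 1234 (2010).

[11] T. Zhao and J. M. Lattimer, arXiv:2204.03037.

[12] K. Zhang, A. Parisi, C. Vásquez Flores, C. H. Lenzi, and C.-S. Chen, arXiv:2601.21911.

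[13] L. Lindblom, Astrophys. J. **398**, 569 (1992).

[14] L. K. Tsui, P. T. Leung, and J. Wu, arXiv:gr-qc/0610099.

[15] J. Mena-Fernández and L. M. González-Romero, arXiv:1901.10851.

[16] S. H. Völkel and K. D. Kokkotas, arXiv:1901.11262.

[17] S. Chandrasekhar, Astrophys. J. **139**, 664 (1964).

[18] K. S. Thorne, Astrophys. J. **158**, 997 (1969).

[19] Y. J. Zhang, J. Wu, and P. T. Leung, arXiv:1101.0319.

[20] N. Andersson, Y. Kojima, and K. D. Kokkotas, Astrophys. J. **462**, 855 (1996).

[21] E. D. Sontag, J. Nonlinear Sci. **12**, 553 (2002).

[22] E. Farhi and R. L. Jaffe, Phys. Rev. D **30**, 2379 (1984).

[23] M. Alford, M. Braby, M. Paris, and S. Reddy, Astrophys. J. **629**, 969 (2005).

[24] S. Detweiler and L. Lindblom, Astrophys. J. **292**, 12 (1985).

[25] F. J. Zerilli, Phys. Rev. Lett. **24**, 737 (1970).

[26] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974), Chap. 7.
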